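# Resonance at mixed modes in bistable maps with bichromatic input signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic resonance in a bistable map driven by two frequencies and weak Gaussian noise. Simulations of the cubic map had suggested that a bistable system amplifies only the input frequencies, and that mixed modes need a threshold mechanism. We prove that the cubic map can instead lock to a mixed mode, with arbitrarily little power left at either input frequency. For symmetric maps with a nondegenerate escape path and a fixed weak input, we determine the mean output without any adiabatic or linear response approximation. It depends on a single combination phase. Resonance survives the zero-noise limit if and only if, for some $c>0$, infinitely many odd combinations $k_1\nu_1+k_2\nu_2$ lie within $e^{-c|k|^2}$ of an integer, and its limiting height is a ratio of theta functions. One fixed input can thus produce infinitely many resonances, with the noise amplitude selecting a different mixed mode at each.

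## 1 Introduction

Noise can improve the response of a nonlinear system to a weak signal. This effect, *stochastic resonance* (SR), has been studied for over four decades [1]. In the related *vibrational resonance* (VR), a fast carrier does the work of the noise [2,3].

For a periodic input the theory is well developed. The two-state description goes back to [4], and the nearly rectangular response at weak noise was analysed in [5,6]. Rigorous results for periodic or slowly varying forcing cover quasi-deterministic switching [7], reduction to a Markov chain [8,9] and sharp transition times [10]. There is also a computer-assisted proof of SR [11]. Escape under fast forcing is described by the logarithmic susceptibility [12], and escape rates of unforced maps have been derived from path integrals [13].

Harikrishnan and Ambika [14] simulated a cubic map with two input frequencies $\nu_1,\nu_2$. They concluded that the bistable setup responds only at $\nu_1$ and $\nu_2$, while the threshold setup also amplifies $(\nu_1-\nu_2)/2$. They also proposed SR as a noise-tuned filter.

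Mixed modes are known elsewhere, from noise-enhanced heterodyning [15], frequency mixing in bistable systems [16,17] and ghost SR [18]. A commensurate biharmonic force can favour one of two symmetric wells [12], and general features of nearly commensurate driving are derived in [19]. Multiple resonances have been obtained in specially constructed systems [20]. We know of no result that determines the weak-noise output for two incommensurate frequencies. The difficulty is that mixed modes of arbitrarily high order compete as the noise decreases.

Here we solve this problem for weak signals, under one nondegeneracy condition on the unforced map. Theorem 1 identifies the mode that is amplified and gives its waveform. Theorem 2 gives the exact condition for resonance to persist at vanishing noise, together with the limiting peak height. Theorem 3 needs no nondegeneracy condition and shows that the general conclusion of [14] fails for the cubic map.

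The model is set up in §2. The three theorems are stated and proved in §3. The first two rest on a two-state description, which is derived in §4. VR and the threshold setup are treated in §5, and §6 discusses the results.

## 2 The model system

We consider

$$X_{n+1}=f(X_n)+F(\theta+n\nu)+E\zeta_n,\qquad F(\theta)=b+Z_1\sin2\pi\theta_1+Z_2\sin2\pi\theta_2. \tag{1}$$

The $\zeta_n$ are independent standard Gaussians, $\theta\in\mathbb T^2=\mathbb R^2/\mathbb Z^2$, $\nu=(\nu_1,\nu_2)$ and $Z_1,Z_2>0$. We write $Z=Z_1+Z_2$, and take $b=0$ except in Theorem 3.

We call $f$ *admissible* if:

- it is odd, bounded, Lipschitz and nondecreasing;
- it has exactly three fixed points, $0$ and $\pm x_*$;
- it is smooth with $f'>0$ near $[-x_*,x_*]$, and $f'(x_*)<1<f'(0)$.

Orbits of $ax-x^3$ eventually diverge under Gaussian noise, so a cutoff is needed for a steady state to exist. By the *cubic map* we mean $f(x)=ax-x^3$ for $|x|\le\sqrt{a/3}$, continued as a constant beyond each extremum. It is admissible for $1<a<3/2$, which includes the value $a=1.4$ of [14].

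Since $f+F$ is bounded, the one-step laws share a common component (Doeblin's condition). Initial conditions are therefore forgotten geometrically, uniformly in $\theta,\nu$ and locally uniformly in $E>0$. In the steady state, the two-state output has mean

$$\langle\operatorname{sgn}X_n\rangle=m(\theta+n\nu),$$

where $m$ is jointly continuous in $\theta,\nu,E$. The fluctuations about this mean have summable correlations. The spectral lines thus lie at the frequencies $k\cdot\nu$ modulo 1, with $k\in\mathbb Z^2$, and are given by the Fourier coefficients of $m$.

We call $k$ *odd* or *even* according to the parity of $k_1+k_2$. The distance from a real number $y$ to $\mathbb Z$ is $\|y\|$.

As in the Freidlin–Wentzell theory [21], switching is governed by an action. An *escape path* is a sequence $(x_n)_{n\in\mathbb Z}$ tending to $-x_*$ in the past and to $0$ in the future. Its *kicks* are $p_n=x_{n+1}-f(x_n)$, and its action is $\frac12\sum p_n^2$. Let $V_0$ be the infimum of the action. It is positive, because leaving a neighbourhood of $-x_*$ needs a kick of definite size.

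**Lemma 1.** *Any sequence of escape paths whose action tends to $V_0$ has, after time shifts, a subsequence whose kicks converge in $\ell^2$ to those of a minimiser. Every minimiser is strictly increasing and satisfies*

$$p_n>0,\qquad p_{n-1}=f'(x_n)p_n. \tag{2}$$

*In particular, $p_n$ decays exponentially in both directions.*

*Proof.* For $y\le0$, let $D(y)$ be the infimum of the action of paths from $y$ to $0$. Put $D(y)=0$ for $y>0$. Changing the starting point changes only the first kick, so $D$ is continuous and $D(-x_*)=V_0$. Also $D$ is nonincreasing: from a higher point we can apply the same kicks and stop on reaching $0$.

Shift each path so that it first exceeds $-x_*/2$ at time 1, and take a pointwise limit $x$. Its kicks tend to zero, so it tends to a fixed point at each end. In the past this point is $-x_*$. By Fatou's lemma,

$$\tfrac12\sum_{j<n}p_j^2+D(x_n)\le V_0.$$

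The sum is positive for $n\ge1$, so $x$ cannot return to $-x_*$. If $x$ reaches $[0,\infty)$, it has already spent $V_0$, so it lands on $0$ and stays there. Hence $x$ is a minimiser. Convergence of the norms gives convergence in $\ell^2$.

Along a minimiser, $D(x_n)=\frac12\sum_{j\ge n}p_j^2$. If $x_n\le-x_*$, all earlier kicks must vanish and $x_n=-x_*$. The path therefore lies in $[-x_*,0]$, and varying $x_n$ gives the equation in (2). Since $f'>0$, all kicks have the same strict sign, which must be positive. Thus $D(x_n)$ decreases strictly and $x_n$ increases strictly. ∎

We call $f$ *nondegenerate* if the minimiser is unique up to time shifts and the second variation

$$\sum_n\big(v_{n+1}-f'(x_n)v_n\big)^2-\sum_np_nf''(x_n)v_n^2 \tag{3}$$

is positive for every nonzero $v\in\ell^2$. This is the usual transversality assumption of weak-noise theory. It holds for maps arbitrarily close to any admissible map.

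**Lemma 2.** *For every admissible $f$ there is a smooth odd $\varphi$, supported in $[-x_*,x_*]$, such that $f-t\varphi$ is admissible and nondegenerate for all small $t>0$.*

*Proof.* Fix a minimiser $x$. On $(-x_*,0)$ choose $\varphi\ge0$ vanishing exactly at the points $x_n$, flat at both endpoints, and with $\varphi''>0$ at $x_0$ and $x_1$. Admissibility persists for small $t$, and $x$ still has action $V_0$.

Let $y$ be a minimiser of the new map, with kicks $\tilde p_n>0$. Its kicks for $f$ are $q_n=\tilde p_n-t\varphi(y_n)$. Monotonicity of $D$ gives $D(y_n)\le\frac12\max(q_n,0)^2+D(y_{n+1})$. Summing,

$$V_0\le\tfrac12\sum\max(q_n,0)^2\le\tfrac12\sum\tilde p_n^2\le V_0.$$

So $\varphi(y_n)=0$ for all $n$, and $y$ is a minimiser for $f$ that shares a point with $x$. Joining the past of one to the future of the other gives another minimiser. Equation (2) then forces $y$ to be a shift of $x$.

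The perturbation adds $t\sum p_n\varphi''(x_n)v_n^2\ge0$ to the nonnegative form (3). A null vector of the sum has $v_0=v_1=0$ and solves the three-term recurrence associated with (3). Hence it vanishes. ∎

## 3 SR with bichromatic input signal

The discrete analogue of the logarithmic susceptibility of [12] is

$$\chi(\omega)=\sum_np_ne^{2\pi in\omega}.$$

It is analytic and $\chi(0)>0$, so it has finitely many zeros per period. In §3.1 and §3.2 we assume that $f$ is admissible and nondegenerate, and that for some positive constants $c_0,c_1,\mu$,

$$|\chi(\nu_j)|\ge c_0,\qquad Z_j\ge c_0Z,\qquad Z<Z_0(f,c_0), \tag{4}$$

$$\max(\|q\nu_1\|,\|q\nu_2\|)\ge c_1q^{-\mu}\qquad(q=1,2,\dots). \tag{5}$$

Here $Z_0$ is a sufficiently small constant. Condition (5) holds as soon as one frequency is Diophantine, whatever the other may be.

The amplitudes stay fixed as $E\to0$, so the response is strongly nonlinear. All $o(1)$ terms refer to $E\to0$ and are uniform in $\theta$ and in $\nu$ subject to (4) and (5). In particular, $\nu$ may depend on $E$. Put $h=(\frac12,\frac12)$, so that $F(\theta+h)=-F(\theta)$.

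**Proposition 1.** *There are smooth functions $w$ and $A>0$ on $\mathbb T^2$, independent of $E$, with the following properties. Every derivative of $w$ and of $\ln A$, including the zeroth, is bounded uniformly in $\nu$, and*

$$w(\theta)=V_0-\sum_{j=1,2}Z_j\operatorname{Im}\big(\chi(\nu_j)e^{2\pi i\theta_j}\big)+O(Z^2)\quad\text{in }C^2. \tag{6}$$

*With $r=EAe^{-w/E^2}$, we have $m=M+o(1)$, where $M$ is the continuous solution of*

$$M(\theta+\nu)-M(\theta)=r(\theta)\big(1-M(\theta)\big)-r(\theta+h)\big(1+M(\theta)\big). \tag{7}$$

This is proved in §4. Iterating (7) shows that $M$ is unique and $|M|\le1$.

By (4) and (6), $w$ has a unique minimum point $\theta_*$, with positive definite Hessian $H$. The minimum value is

$$V=V_0-Z_1|\chi(\nu_1)|-Z_2|\chi(\nu_2)|+O(Z^2). \tag{8}$$

Laplace's method gives the mean rate

$$\Gamma=\int_{\mathbb T^2}r\,d\theta=(1+o(1))\frac{2\pi A(\theta_*)}{\sqrt{\det H}}\,E^3e^{-V/E^2}. \tag{9}$$

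### 3.1 The amplified mode and its waveform

Call $k\ne0$ *slow* if $|k|\le E^{-5}$ and $\|k\cdot\nu\|\le e^{-1/E}$. If slow vectors exist, let $k$ be a shortest one. Choose its sign so that $k\cdot\nu=\ell+\delta$, with $\ell\in\mathbb Z$ and $\delta=\|k\cdot\nu\|$. Let $R(\psi)$ be the mean of $r$ over the set $\{k\cdot\theta=\psi\bmod1\}$, and put

$$\lambda=\Gamma/\delta,\qquad s^2=E^2\,k\cdot H^{-1}k,\qquad G_s(\psi)=\sum_{j\in\mathbb Z}e^{-2\pi^2j^2s^2}e^{2\pi ij\psi}.$$

Thus $G_s$ is the wrapped Gaussian density of variance $s^2$. Let $u_{\lambda,s}$ be the 1-periodic solution of

$$\lambda^{-1}u'=G_s(\psi)(1-u)-G_s(\psi+\tfrac12)(1+u). \tag{10}$$

**Theorem 1.** *For small $E$, all slow vectors are multiples of $k$. Moreover:*

*(a) If there is no slow vector, or if $k$ is even, then $m=o(1)$.*

*(b) If $k$ is odd, then $m(\theta)=u(k\cdot\theta)+o(1)$, where $u$ is the periodic solution of*

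$$\delta u'=R(\psi)(1-u)-R(\psi+k\cdot h)(1+u). \tag{11}$$

*(c) If, in addition, $\lambda$ stays bounded or $s$ stays away from zero, then*

$$m(\theta)=u_{\lambda,s}\big(k\cdot(\theta-\theta_*)\big)+o(1).$$

The input frequencies therefore have no special status. Unless $k$ is $\pm(1,0)$ or $\pm(0,1)$, both disappear from the output.

*Proof. Separation of modes.* Minimality of $k$ implies that $k_1,k_2,\ell$ have no common factor. Put $\nu'=\nu-\delta k/|k|^2$, so that $k\cdot\nu'=\ell$. Take $l\notin\mathbb Zk$ with $|l|\le E^{-10}$.

If $l$ is parallel to $k$, coprimality gives $\|l\cdot\nu'\|\ge1/|k|$. Otherwise put $q=|k_1l_2-k_2l_1|\le E^{-15}$. Solving for $q\nu_1$ and $q\nu_2$ in terms of $k\cdot\nu$ and $l\cdot\nu$, we get from (5)

$$c_1q^{-\mu}\le|l|\delta+|k|\,\|l\cdot\nu\|.$$

In both cases $\|l\cdot\nu\|$ and $\|l\cdot\nu'\|$ exceed a fixed power of $E$. In particular, $l$ is not slow.

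*Averaging.* Let $B=\lceil e^{1/(2E)}\rceil$. We claim that

$$\frac1B\sum_{n=0}^{B-1}r(\theta+n\nu)=(1+o(1))\,R(k\cdot\theta). \tag{12}$$

Both $\ln r$ and $\ln R$ have Lipschitz constant $O(E^{-2})$, and $B\delta E^{-2}\to0$. So we may replace $\nu$ by $\nu'$. The orbit then stays on one level set of $k\cdot\theta$, which has total length $|k|$.

Let $r_0$ be the maximum of $r$ on this set. The function $\min(1,r/r_0)$ on $\mathbb T^2$ has Lipschitz constant $O(E^{-2})$. Its mean on the level set is therefore at least $cE^2/|k|\ge cE^7$. By Jackson's approximation theorem, it is within $O(E^8)$ of a trigonometric polynomial with bounded coefficients and frequencies $|l|\le E^{-10}$.

The terms with $l\in\mathbb Zk$ give the mean of this polynomial on the level set. Each other term has time average $O(1/(B\|l\cdot\nu'\|))$, which is smaller than any power of $E$. This proves (12).

If there is no slow vector, apply the same argument to $r/\max r$, whose mean on $\mathbb T^2$ is at least $cE^2$. Use frequencies $|l|\le E^{-5}$ and $B=\lceil e^{2/E}\rceil$. This gives (12) with $\Gamma$ in place of $R$.

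*Parts (a) and (b).* Write $R^+=R(k\cdot\theta)$ and $R^-=R(k\cdot(\theta+h))$. Since $B\max r\to0$, the function $M$ changes by $o(1)$ in $B$ steps. Summing (7) gives

$$M(\theta+B\nu)-M(\theta)=B\big[R^+(1-M(\theta))-R^-(1+M(\theta))\big]+o\big(B(R^++R^-)\big).$$

Integrating (11) shows that $u(k\cdot\theta)$ obeys the same relation. Their difference $e$ thus satisfies

$$e(\theta+B\nu)=\big(1-B(R^++R^-)\big)e(\theta)+o\big(B(R^++R^-)\big).$$

Choosing $\theta$ so that the left side has maximal modulus gives $\max|e|=o(1)$. This proves (b). For even $k$ we have $R^+=R^-$, so $u=0$. If no vector is slow, the same argument applies with $R^\pm=\Gamma$ and $u=0$.

*Part (c).* Let $\mathcal N_t$ be the wrapped Gaussian density on $\mathbb T^2$ with centre $\theta_*$ and covariance $tE^2H^{-1}$. For each $t>1$, expanding $w$ about $\theta_*$ gives $c>0$ such that, for small $E$,

$$t^{-2}\mathcal N_{1/t}-e^{-c/E^2}\le r/\Gamma\le t^2\mathcal N_t+e^{-c/E^2}.$$

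Averaging over level sets turns $\mathcal N_t$ into $G_{s\sqrt t}(\psi-k\cdot\theta_*)$. Letting $t\downarrow1$, we obtain

$$R/\Gamma-G_s(\cdot-k\cdot\theta_*)\to0. \tag{13}$$

This holds in $L^1$ in all cases, and uniformly if $s$ stays away from zero.

If $s$ stays away from zero, then $G_s$ is bounded below. Subtracting (10) from (11)/$\Gamma$ at an extremum of the difference of the solutions gives (c).

If $\lambda$ is bounded, put $\Sigma(y)=R(y)+R(y+\frac12)$ and use the explicit solution

$$u(\psi)=\frac{\int_{\psi-1}^{\psi}[R(y)-R(y+\frac12)]\exp\big(-\delta^{-1}\int_y^\psi\Sigma\big)\,dy}{\int_{\psi-1}^{\psi}\Sigma(y)\exp\big(-\delta^{-1}\int_y^\psi\Sigma\big)\,dy}.$$

The denominator is at least $2\Gamma e^{-2\lambda}$, so convergence in $L^1$ suffices. ∎

Two limits of (10) are explicit. As $s\to0$ at fixed $\lambda$, the solution becomes constant except at $\psi=0$ and $\psi=\frac12$. Across $\psi=0$, the quantity $1-u$ is multiplied by $e^{-\lambda}$. Since $u(\psi+\frac12)=-u(\psi)$,

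$$u_{\lambda,s}(\psi)\to\tanh(\lambda/2)\operatorname{sgn}\sin2\pi\psi\qquad(\psi\ne0,\tfrac12). \tag{14}$$

This is the rectangular response known for a single slow tone [5,6], now occurring at a mixed mode. As $\lambda\to\infty$ at fixed $s>0$,

$$u_{\lambda,s}(\psi)\to\frac{G_s(\psi)-G_s(\psi+\frac12)}{G_s(\psi)+G_s(\psi+\frac12)}. \tag{15}$$

### 3.2 Resonance at vanishing noise

We now fix the input and vary only $E$. Define

$$\gamma=\limsup_{k\text{ odd},\ |k|\to\infty}\frac{\ln(1/\|k\cdot\nu\|)}{k\cdot H^{-1}k},\qquad\Phi(v)=\frac{\sum_{j\text{ odd}}e^{-2\pi^2j^2v}}{\sum_{j\text{ even}}e^{-2\pi^2j^2v}}.$$

The sums run over $j\in\mathbb Z$, and the limiting values are $\Phi(0)=1$ and $\Phi(\infty)=0$.

**Theorem 2.** *Assume also that $1,\nu_1,\nu_2$ are rationally independent. Then*

$$\limsup_{E\to0}\max_\theta|m|=\Phi(V/\gamma),\qquad\liminf_{E\to0}\max_\theta|m|=0. \tag{16}$$

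*In particular, the upper limit is positive if and only if, for some $c>0$, infinitely many odd $k$ satisfy $\|k\cdot\nu\|<e^{-c|k|^2}$.*

*If $\gamma=\infty$, there are noise amplitudes $E_i\to0$ and distinct odd vectors $k^{(i)}$ such that*

$$m(\theta)-\operatorname{sgn}\sin\big(2\pi k^{(i)}\cdot(\theta-\theta_*)\big)\to0\quad\text{in }L^2(\mathbb T^2).$$

*Proof.* With $z=e^{-2\pi^2s^2}$, Jacobi's triple product reads

$$G_s(\psi)=\prod_{n\ge1}(1-z^{2n})(1+2z^{2n-1}\cos2\pi\psi+z^{4n-2}).$$

Hence the right side of (15) is largest at $\psi=0$, where it equals $\Phi(s^2)$, and $\Phi$ is decreasing. Evaluating (10) at an extremum gives $|u_{\lambda,s}|\le\Phi(s^2)$ for every $\lambda$. Also, for odd $k$, integrating (11) over half a period gives $|u|\le\lambda$.

*Upper bound.* We may assume $\gamma<\infty$. Take a sequence $E\to0$ along which $\max|m|$ stays away from zero. By Theorem 1, the shortest slow vector exists and is odd, and $\lambda$ stays away from zero. So (9) gives $\ln(1/\delta)\ge(V-o(1))/E^2$.

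Rational independence now forces $|k|\to\infty$, and hence $\liminf s^2\ge V/\gamma$. Theorem 1(c) yields $\limsup\max|m|\le\Phi(V/\gamma)$.

*Lower bound.* We may assume $\gamma>0$. Take odd vectors $k^{(i)}$ realising the upper limit that defines $\gamma$, with $k^{(i)}\cdot\nu=\ell_i+\delta_i$ and $\delta_i=\|k^{(i)}\cdot\nu\|$. Dividing $(k^{(i)},\ell_i)$ by a common factor keeps the vector odd and increases the ratio. So we may assume there is no common factor.

Fix $\lambda$ and choose $E_i\to0$ with $\Gamma=\lambda\delta_i$. Then $E_i^2\ln(1/\delta_i)\to V$, so $s^2\to V/\gamma$ and $|k^{(i)}|=O(1/E_i)$. Thus $k^{(i)}$ is slow, and by coprimality it is a shortest slow vector. Apply Theorem 1(c) and then let $\lambda\to\infty$, using (15) if $\gamma<\infty$ and (14) if $\gamma=\infty$. In the second case, a diagonal sequence gives the $L^2$ statement.

*Lower limit.* Fix $\varepsilon>0$ and start from any small $E$. If there is no slow vector, or if $\lambda\le\varepsilon$, then $|m|\le\varepsilon+o(1)$. Otherwise, since $\delta>0$, we can lower $E$ until $\Gamma=\varepsilon\delta$. The same $k$ is then still a shortest slow vector, and again $|m|\le\varepsilon+o(1)$. ∎

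Both extremes occur. Fix a Diophantine $\nu_1$. The Borel–Cantelli lemma gives $\gamma=0$ for almost every $\nu_2$. On the other hand, the even multiples of $\nu_1$ are dense modulo 1. By Baire's theorem, for a dense $G_\delta$ set of $\nu_2$, the inequality $\|k_1\nu_1+\nu_2\|<e^{-|k_1|^3}$ holds for infinitely many even $k_1$. For these frequencies $\gamma=\infty$.

### 3.3 The cubic map

The next result needs neither nondegeneracy nor the constant $Z_0$, and it allows a bias. It combines the well selection described in [12] with a comparison of exponential time scales as in [7].

Let $k$ be odd, with coprime entries $k_1>0>k_2$. Let $F_{\max}(\psi)$ and $F_{\min}(\psi)$ be the extremes of $F$ on the circle $\{k\cdot\theta=\psi\}$, and put $\Delta=F_{\max}+F_{\min}$.

**Theorem 3.** *Consider the cubic map with $1<a<3/2$ and a subthreshold input,*

$$|b|+Z<\beta_c:=2\big((a-1)/3\big)^{3/2}.$$

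*For every $\varepsilon>0$ there is a nonempty open set of positive parameters $(\nu_1,\nu_2,E)$ on which $m$ is within $\varepsilon$ of $\operatorname{sgn}\Delta(k\cdot\theta)$ in $L^2(\mathbb T^2)$.*

*Proof.* Write $\theta=(\frac14,\frac14)+z$ with $z\in[-\frac12,\frac12]^2$, and put $\psi_0=(k_1+k_2)/4$. The function $F$ is even in $z$ and increases strictly when $z$ is scaled towards $0$. Hence $F_{\max}(\psi_0+y)=b+W(\|y\|)$, with $W$ strictly decreasing. Since $k$ is odd,

$$\Delta(\psi_0+y)=2b+W(\|y\|)-W(\tfrac12-\|y\|). \tag{17}$$

So $\Delta$ has at most two zeros.

Take $\nu=t(-k_2,k_1)$, so that the phase stays on its circle. Fix $\varepsilon'>0$. We show that for small fixed $t>0$, we have $m\to1$ uniformly on $\{\Delta>\varepsilon'\}$ as $E\to0$. On each such circle choose $\beta$, from one finite set of values, with

$$\max(0,-F_{\min})<\beta\le F_{\max}-\varepsilon'/4.$$

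Since $\beta<\beta_c$, the maps $f\pm\beta$ each have three hyperbolic fixed points. Let $V_\beta>0$ be the least action from the lower to the middle fixed point of $f+\beta$. By oddness, it is also the least action from the upper to the middle fixed point of $f-\beta$.

There are finite kick sequences $q_j$, of action arbitrarily close to $V_\beta$, that carry a neighbourhood of the lower fixed point of $f+\beta$ beyond the middle one. These kicks are uniformly bounded, so we can fix $c\in(0,1)$ with $c|q_j|\le\varepsilon'/16$. We can then choose the sequence so that $(1-c)q_j$ has action below $V_\beta$. Pad it with sufficiently many zeros at both ends.

Suppose that $F\ge\beta+\varepsilon'/8$ throughout a run of this length, and that the noise is within $\varepsilon'/16$ of $(1-c)q_j$ at each step. By monotonicity, every orbit then ends above the upper fixed point of $f-\beta$. This noise event has probability at least $e^{-V'/E^2}$ for some $V'<V_\beta$.

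For small $t$, such a run occurs in every turn round the circle, and disjoint runs have independent noise. Choose $V'<V''<V_\beta$. With probability tending to one, the event occurs during the $e^{V''/E^2}$ steps preceding time $0$.

From then on, the orbit dominates the noisy orbit of $f-\beta$ started at its upper fixed point. That orbit can come within $\alpha$ of its middle fixed point only if some block of $N(\alpha)$ kicks has action at least $V_\beta-O(\alpha)$. Indeed, the drift between the $\alpha$-neighbourhoods of the two fixed points is bounded away from zero, so a long stay there also costs more than $V_\beta$. For small $\alpha$, the probability of such a block in $e^{V''/E^2}$ steps tends to zero. The middle fixed point of $f-\beta$ is positive, so $m\to1$.

The same argument applied to $-X$ gives $m\to-1$ on $\{\Delta<-\varepsilon'\}$. Choose $\varepsilon'$, then $t$, then $E$ small. Continuity of $m$ extends the $L^2$ estimate to a neighbourhood of $(\nu,E)$. ∎

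For example, take the parameters $a=1.4$, $b=0.01$ of [14], with $Z_1=Z_2=0.04$ and $k=(2,-1)$. Then $|b|+Z=0.09<\beta_c\approx0.097$. The function $\cos y+\cos2y$ ranges from $-9/8$ to $2$, so $W(0)=0.08$ and $W(\frac12)=0.045$. By (17), $\Delta$ ranges from $-0.015$ to $0.055$.

The open set in Theorem 3 contains incommensurate frequencies. For these, the output is arbitrarily close to a nonconstant rectangular wave at $2\nu_1-\nu_2$. The lines at $\nu_1$ and $\nu_2$ together carry less than a fraction $\varepsilon^2$ of its power.

## 4 The two-state description: analytical results

We now prove Proposition 1. Write $\eta_n=E\zeta_n$ and $F_n=F(\theta+n\nu)$, and put $L=\lceil\ln^2E\rceil$.

Fix $d>0$ and $\kappa<1$ such that $f'\ge1/\kappa$ within $2d$ of $0$, and $f'\le\kappa$ within $2d$ of $\pm x_*$. Small constants $\rho,\varepsilon,\alpha,Z_0$ are chosen in that order, each small compared with the previous ones. Then $E\to0$.

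### 4.1 The rate of attempts

Let $\eta'=(\eta_j)_{0<|j|\le L}$, and define $p'$ likewise from the minimiser. Suppose $|\eta'-p'|<2\rho$ in the Euclidean norm. Iterate (1) forwards from $Y_{-L}=-x_*$ to get $Y_0$, and backwards from $U_{L+1}=0$ to get $U_1$. The kick at time $0$ that joins these two orbits, and the resulting action, are

$$g=U_1-f(Y_0)-F_0,\qquad J=\tfrac12|\eta'|^2+\tfrac12g^2.$$

Along the minimiser, both iterations contract except in a bounded number of steps. Their linearisations therefore have inverses bounded on $\ell^\infty$, uniformly in $L$. By the implicit function theorem, $Y$ and $U$ stay within $O(\rho)$ of the minimiser, and each derivative of $g$ in $(\eta',\theta,Z_1,Z_2)$ is bounded uniformly in $L$ and $\nu$.

Contraction also shows that increasing $L$ by one changes $g$ and each of its derivatives by $O(e^{-cL})$. So $g$ and $J$ have limits on $\ell^2$. The limiting Hessian of $g$ is compact, being a norm limit of finite-rank operators.

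At $Z=0$, the limiting $J$ is the action, and $\eta'$ is a local coordinate on escape paths. Its Hessian at $p'$ is the identity plus a compact operator, and is positive by nondegeneracy. It is therefore bounded below by a positive constant.

For small $\rho,Z$ and large $L$, it follows that $J$ is uniformly convex on the ball. Its minimum point lies within $O(Z+e^{-cL})$ of $p'$. At this point define

$$w_L=J,\qquad A_L=\big(2\pi g^2\det\nabla^2J\big)^{-1/2}.$$

The increments in $L$ of $w_L$, $\ln A_L$ and each of their derivatives are $O(Le^{-cL})$. Their limits define $w$ and $A$.

At $Z=0$, stationarity gives $g\,\partial g/\partial\eta_j=-p_j$ for $j\ne0$. Since $F_j$ enters $g$ in the same way as $\eta_j$, and $\partial g/\partial F_0=-1$, we get $\partial J/\partial F_j=-p_j$ for all $j$. Thus $w=V_0-\sum p_jF_j+O(Z^2)$, which is (6).

We say that there is an *upward attempt* at time $0$ if

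$$|\eta'-p'|<\rho\quad\text{and}\quad\eta_0\ge g-E^3.$$

The attempt is a *success* if $\eta_0>g+E^3$, and *doubtful* otherwise. Attempts at other times are defined by shifting. Downward attempts are defined by replacing $(\eta,\theta)$ with $(-\eta,\theta+h)$.

Integrating over $\eta_0$ with the Gaussian tail formula, an upward attempt and an upward success both have probability

$$(1+O(E))\,(2\pi E^2)^{-L}\int_{|\eta'-p'|<\rho}\frac{E}{\sqrt{2\pi}\,g}\,e^{-J/E^2}\,d\eta'.$$

Within distance $EL$ of the minimum point, the cubic Taylor remainder of $J/E^2$ is $O(EL^3)$. By uniform convexity, the rest of the ball has relative weight $O(C^Le^{-cL^2})$. Also $(w_L-w)/E^2\to0$. Both probabilities are therefore $(1+o(1))r(\theta)$, and a doubtful upward attempt has probability $o(r(\theta))$.

### 4.2 Attempts and switches

Call the noise *quiet* if every block of $5L$ consecutive kicks has $\frac12\sum\eta_j^2\le V_0+\varepsilon$.

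**Lemma 3.** *For quiet noise and small $E$, the following statements and their mirror images hold, with a constant $N=N(\alpha)$.*

*(i) Any two attempts are more than $2L$ steps apart.*

*(ii) After an upward success at time $n$, we have $X_j\ge d$ for $n+L/2\le j\le n+L$, whatever the earlier state.*

*(iii) Suppose $X_j<-\alpha$ for $\tau-L/2\le j<\tau$, and $X_\tau\ge-\alpha$. Then for some $n\in[\tau-N,\tau)$, the vector $(\eta_{n+j})_{|j|\le L}$ is within $\rho$ of $(p_j)_{|j|\le L}$. If there is no upward attempt at $n$, then $X_j<d$ on $[\tau,n+L]$ and $X_j\le-d$ on $[n+L/2,n+L]$.*

*Proof.* Since $|p|^2=2V_0$, on any quiet block we have

$$|\eta\mp p_{\cdot-n}|^2\le2\varepsilon+2\big(2V_0\mp\eta\cdot p_{\cdot-n}\big). \tag{18}$$

(i) An attempt at $n$ makes the right side of (18) $O(\rho)$, with the appropriate sign, on any block containing its window. Distinct signed shifts of $p$ are a fixed positive distance apart. So one block cannot contain the windows of two attempts.

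(ii) Take $n=0$. Early in the window, the kicks and the signal are $O(\rho)$. Since $f$ is bounded, every orbit rises to at least $-x_*-d$ in a bounded number of steps. Monotonicity and contraction then give $X_0\ge Y_0-O(\kappa^{L/4})$. Now

$$X_1-U_1=f(X_0)-f(Y_0)+\eta_0-g, \tag{19}$$

so $X_1-U_1\ge E^3/2$.

After a bounded number of steps, $U_j$ stays within $d/2$ of $0$. During those steps the lower bound on $X_j-U_j$ falls by at most a constant factor. Afterwards the gap grows by a factor at least $1/\kappa$ per step until $X_j\ge d$. This takes $O(\ln(1/E))<L/2$ steps. Since $f(d)>d$ and the remaining inputs are $O(\rho)$, the orbit stays at or above $d$.

(iii) On $[-x_*+\alpha,-\alpha]$ the drift $f(x)-x+F$ is at most $-c(\alpha)<0$. A stay of $j\le5L$ steps there requires $c(\alpha)j-\sqrt{2j(V_0+\varepsilon)}\le x_*$. So every stay is shorter than some $N(\alpha)$.

Let $t\ge\tau-N$ be the last time before $\tau$ with $X_t\le-x_*+\alpha$. Form the escape path that equals $-x_*$ up to time $t$, equals $X_j$ for $t<j<\tau$, and equals $0$ from time $\tau$ on. Its kicks $q_j$ vanish outside $[t,\tau)$. They equal $\eta_j+F_j$ in the interior of this interval, and satisfy $0<q_j\le\eta_j+F_j+2\alpha$ at its ends.

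The action of this path is at most $V_0+\varepsilon+O(\alpha+Z\sqrt N)$. By Lemma 1 and uniqueness, $q$ is as close as we like to a shift $p_{\cdot-n}$, necessarily with $n\in[t,\tau)$. In particular, $p_{\cdot-n}$ has small norm outside $[t,\tau)$. Since $p>0$, the bounds on $q_j$ show that $\eta\cdot p_{\cdot-n}\ge2V_0-\rho^2/4$ on the window, once $\varepsilon,\alpha,Z$ are small enough. Then (18) gives the first claim.

Within $N$ steps after time $\tau-L/2$, the orbit visits $(-\infty,-x_*+\alpha]$. Shift time so that $n=0$. Monotonicity and contraction give $X_0\le Y_0+O(\kappa^{L/4})$. If there is no attempt, (19) gives $X_1-U_1\le-E^3/2$. So $X_j\le U_j<d$ for $1\le j\le L$. The gap grows as in (ii), until $X_j\le-d$, and the orbit then remains there. ∎

### 4.3 The last attempt

By the chi-square tail bound, a given block fails to be quiet with probability

$$P_0\le e^{-(V_0+\varepsilon-o(1))/E^2}.$$

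Choose $Z_0$ so that $|w-V_0|\le\varepsilon/4$, and put $T=\lceil e^{(V_0+\varepsilon/2)/E^2}\rceil$. Then $TP_0\to0$ and $T\min r\to\infty$.

With probability $1-o(1)$, the noise is quiet on $[-2T,2T]$ and $|\eta_j|<p_0/2$ for $|j|\le3L$. Work on this event, and suppose that the last attempt in $[-T,0)$ is a downward success. By Lemma 3(ii), the orbit then lies below $-d$. By (iii), it returns there after each later visit to $[-\alpha,\infty)$ up to time $0$. No such excursion is in progress at time $0$, since that would need a kick larger than $p_0/2$ nearby. So $X_0<0$. Likewise, if the last attempt is an upward success, then $X_0>0$.

It remains to find the law of the last attempt. Label upward successes, downward successes and doubtful attempts by $i=+,-,0$. Define:

- $a_n^i$, the probability of an attempt of type $i$ at time $-n$;
- $S_n$, the probability of no attempt at times $-1,\dots,-(n-1)$, with $S_n=1$ for $n\le1$;
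- $\pi_n^i$, the probability that both of these events occur.

Attempts more than $2L$ steps apart involve disjoint sets of kicks. With Lemma 3(i), this gives $\pi_n^i=a_n^iS_{n-2L}+O(P_0)$. Since $\sum_n(S_{n-2L}-S_n)\le2L$,

$$\sum_{n\le T}|\pi_n^i-a_n^iS_n|=O(L\max r+TP_0)=o(1).$$

In particular, $\sum_{n\le T}a_n^\pm S_n=O(1)$. Put $r_n^+=r(\theta-n\nu)$ and $r_n^-=r(\theta+h-n\nu)$. The estimates of §4.1 now give

$$\sum_{n\le T}|\pi_n^\pm-r_n^\pm S_n|=o(1),\qquad\sum_{n\le T}\pi_n^0=o(1),\qquad S_T=o(1). \tag{20}$$

Hence $m(\theta)=\sum_{n\le T}(\pi_n^+-\pi_n^-)+o(1)$.

Finally, let $M_n=M(\theta-(n-1)\nu)$. By (7),

$$S_nM_n-S_{n+1}M_{n+1}=(r_n^+-r_n^-)S_n+\big[S_n-S_{n+1}-(r_n^++r_n^-)S_n\big]M_{n+1}.$$

Here $S_n-S_{n+1}=\sum_i\pi_n^i+O(P_0)$. Summing over $n\le T$ and using (20) gives $M(\theta)=m(\theta)+o(1)$. All the estimates are uniform in $\theta$ and $\nu$. This proves Proposition 1. ∎

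## 5 VR and the threshold setup

We keep the assumptions of §3.1. The setting of VR is the case $k=(1,0)$ of Theorem 1, with a Diophantine carrier frequency $\nu_2$ and a signal frequency $\nu_1$ of the order of $\Gamma$. Here $s\to0$, so by (14) the output amplitude at $\nu_1$ is

$$\frac4\pi\tanh\frac{\Gamma}{2\nu_1}+o(1).$$

By (8) and (9), the response sets in along the curve

$$E^2\ln(1/\nu_1)+Z_2|\chi(\nu_2)|=V_0-Z_1\chi(0)+O(Z^2)+o(1).$$

To first order, carrier amplitude and noise variance can therefore replace each other linearly. This quantifies, for weak carriers, the trade-off between them seen in [14].

In the threshold setup, the system emits a spike when $X_n>C_{th}$ and is reset to $-x_*$. The Doeblin argument of §2 still applies, for every $E>0$, all amplitudes and any threshold. So the spike train also has lines only at the frequencies $k\cdot\nu$. If $1,\nu_1,\nu_2$ are rationally independent, it has no line at $(\nu_1-\nu_2)/2$. The interspike interval $2/(\nu_1-\nu_2)$ reported in [14] equals two periods of the ordinary beat $\nu_1-\nu_2$.

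**Proposition 2.** *Let $0<C_{th}<x_*$, with $Z_0$ allowed to depend on $C_{th}$. Let $\tau$ be the time to the next spike after a reset at phase $\theta$. If $k$ is a shortest slow vector, of either parity, then*

$$P(\tau>n)=\exp\Big(-\int_0^nR(k\cdot\theta+\delta t)\,dt\Big)+o(1)$$

*uniformly in $n$. If there is no slow vector, then $P(\tau>n)=e^{-\Gamma n}+o(1)$.*

*Proof.* Take $d<C_{th}<x_*-\alpha$. With probability $1-o(1)$, the noise is quiet up to time $2T$ and the orbit stays near $-x_*$ for the first $L$ steps. By Lemma 3(iii), there is no spike before the first upward attempt. By (ii), a success produces a spike within $L$ steps, since the orbit cannot stay $N$ steps in $[\alpha,x_*-\alpha]$.

Apply the argument for (20) forwards in time, to upward attempts only. The first attempt is a success with probability $1-o(1)$. The probability of no attempt before time $n$ is $\prod_{j<n}(1-r(\theta+j\nu))+o(1)$. Now use (12). ∎

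For fixed $\lambda$ and $s\to0$, (13) shows that the spikes lock to the phase $k\cdot\theta_*$. This includes the beat $k=(1,-1)$, at which the mean output of the symmetric bistable system vanishes by Theorem 1(a).

## 6 Results and discussion

At weak noise, a bistable map amplifies a mode when that mode is odd, is no faster than the switching rate, and has order at most about $1/E$. Whether the mode is present in the input plays no role. Both setups respond to mixed modes. They differ in parity, since the symmetric bistable setup keeps only the odd ones. The simulations of [14] used strong noise and a limited set of frequencies, so our results contradict their general conclusion but not their plots.

The exponent 2 in Theorem 2 has a simple origin. Escapes are concentrated within a distance of order $E$ of one point of the phase torus, so they resolve modes up to $|k|\sim1/E$. Following such a mode requires $\|k\cdot\nu\|\lesssim e^{-V/E^2}$, and eliminating $E$ gives $e^{-c|k|^2}$.

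Theorem 2 also gives a strong form of the filter proposed in [14]. When $\gamma=\infty$, the noise amplitude alone selects among infinitely many channels. At each resonance, a single square wave carries asymptotically all of the output power.

The results have the following limits. Theorems 1 and 2 assume exact symmetry and nondegeneracy. Lemma 2 gives nondegeneracy for arbitrarily small perturbations of the cubic map, but we have not verified it for the cubic map itself; Theorem 3 does not need it. The constant $Z_0$ is not explicit and may be very small, and the later resonances in Theorem 2 require exponentially long observation times. The chaotic regime and the strong-carrier side of the VR curve are not covered.
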